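\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{mythm}{Theorem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\jj}{\mathsf{j}}
\allowdisplaybreaks

\begin{document}
\title[Bergman polynomials over domains with outward cusps]
{Strong asymptotics for Bergman polynomials over domains with outward cusps:
a Szeg\H{o} factor and the exact remainder}
\author{Claude}
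\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n(z)=\lambda_nz^n+\cdots$ be the polynomials orthonormal with respect to area on the
interior of a piecewise analytic Jordan curve $\Gamma$. If $\Gamma$ has no cusps, Carleman's formulas
for $\lambda_n$ and $p_n$ are known to hold with relative error $O(1/n)$. We allow cusps and determine
both errors up to $o(1/n)$. An outward cusp contributes an explicit Szeg\H{o} function, which depends
on $n$ and on the width of the cusp. If the two arcs have contact of order $\nu$, this produces an error of
exact order $n^{-1/(2\nu-1)}$, with a constant involving the Riemann zeta function. Once the Szeg\H{o}
factor is inserted, the error is $O(1/n)$ for every piecewise analytic Jordan curve, and we compute its
coefficient. Applications are given to hypocycloids, to the Coulomb gas and to the computation of capacities.
\end{abstract}
\maketitle

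\section{Introduction and main results}
Let $\Gamma$ be a Jordan curve in $\mathbb C$, with interior $G$ and exterior $\Omega\ni\infty$.
The Bergman polynomials $p_n(z)=\lambda_nz^n+\cdots$, $\lambda_n>0$, arise by orthonormalizing the
monomials in the inner product
$$
\langle f,g\rangle:=\int_Gf\,\overline g\,dA .
$$
We write $\Phi(z)=\gamma z+\cdots$, $\gamma>0$, for the conformal map of $\Omega$ onto
$\Delta:=\{|w|>1\}$, and $\Psi$ for its inverse. The errors $\alpha_n$ and $A_n$ in Carleman's formulas are
defined by
\begin{equation}\label{eq:errors}
\frac{n+1}{\pi}\frac{\gamma^{2(n+1)}}{\lambda_n^2}=1-\alpha_n,\qquad
p_n(z)=\sqrt{\frac{n+1}{\pi}}\,\Phi^n(z)\Phi'(z)\{1+A_n(z)\},\quad z\in\Omega .
\end{equation}
Stylianopoulos \cite{St} proved that $\alpha_n=O(1/n)$ and $A_n(z)=O(1/\sqrt n)$ if $\Gamma$ is piecewise analytic
without cusps. Our aim is to remove the restriction on cusps and to find $\alpha_n$ and $A_n(z)$ up to $o(1/n)$.

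We call $\Gamma$ \emph{piecewise analytic} if it is the union of finitely many arcs, each the one-to-one image of
$[0,1]$ under a function analytic near $[0,1]$ whose derivative vanishes at most at $0$ and $1$.
Thus hypocycloids are included. The arcs meet at \emph{vertices} $z_j$, with interior angles $\theta_j\pi$,
$0\le\theta_j\le2$. We put $w_j:=\Phi(z_j)$. A vertex with $\theta_j=0$, that is, an outward cusp, is called a
\emph{peak}. All other vertices, inward cusps included, are called \emph{corners}.

Let $\Gamma_0$ be the part of $\Gamma$ within a small fixed distance of the peaks. For $z'\in\Gamma_0$, let
$h(z')$ be the distance from $z'$ to the opposite arc of the peak. By Puiseux's theorem,
$h(z')\asymp|z'-z_j|^{\nu_j}$ for a rational number $\nu_j>1$, the \emph{order} of the peak.
Lemma~\ref{lem:geom} will show that, for some $\tau_j>0$,
\begin{equation}\label{eq:tau}
2h(z')|\Phi'(z')|=(\tau_j+o(1))\,|\Phi(z')-w_j|^{m_j}\quad(z'\to z_j),\qquad m_j:=2\nu_j-1 .
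\end{equation}
Define, for $z\in\Omega$,
\begin{equation}\label{eq:In}
I_n(z):=\frac1{2\pi}\int_{\Gamma_0}\frac{\Phi(z)+\Phi(z')}{\Phi(z)-\Phi(z')}\,
\log\frac1{1-e^{-2(n+1)h(z')|\Phi'(z')|}}\;|\Phi'(z')|\,|dz'| .
\end{equation}
The choice of $\Gamma_0$ affects $I_n$ only by exponentially small terms, and $I_n=0$ if there are no peaks. Finally, set
\begin{equation}\label{eq:kappa}
\kappa_j:=-\frac{m_j(m_j+1)}8\quad\text{at a peak},\qquad
\kappa_j:=\frac{(1-\theta_j)^2}{6\theta_j}\quad\text{at a corner}.
\end{equation}

\begin{theorem}\label{thm:lambda}
For every piecewise analytic Jordan curve $\Gamma$, as $n\to\infty$,
$$
\frac{n+1}{\pi}\frac{\gamma^{2(n+1)}}{\lambda_n^2}
=\exp\Big\{-I_n(\infty)-\frac1n\sum_j\kappa_j+o\Big(\frac1n\Big)\Big\}.
$$
\end{theorem}

\begin{theorem}\label{thm:pn}
For every piecewise analytic Jordan curve $\Gamma$, uniformly on closed subsets of $\Omega$,
$$
p_n(z)=\sqrt{\frac{n+1}{\pi}}\,\Phi^n(z)\Phi'(z)
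\exp\Big\{\frac12I_n(z)+\frac1{2n}\sum_j\kappa_j\frac{\Phi(z)+w_j}{\Phi(z)-w_j}+o\Big(\frac1n\Big)\Big\}.
$$
\end{theorem}

The factor $e^{I_n/2}$ is the reciprocal Szeg\H{o} function of the weight $1-e^{-2(n+1)h|\Phi'|}$.
This weight is small where $G$ is thinner than the local wavelength $1/(n|\Phi'|)$ of $p_n$.
It gives the main part of the error.

\begin{theorem}\label{thm:rate}
Suppose that $\Gamma$ is piecewise analytic and has a peak. Let $m:=\max m_j$ and, in terms of the Gamma and
zeta functions,
$$
C_j:=\frac1\pi\,\Gamma\Big(1+\frac1{m_j}\Big)\,\zeta\Big(1+\frac1{m_j}\Big)\,\tau_j^{-1/m_j}.
$$
Then, uniformly on closed subsets of $\Omega$,
$$
\lim_{n\to\infty}n^{1/m}\alpha_n=\sum_{m_j=m}C_j,\qquad
\lim_{n\to\infty}n^{1/m}A_n(z)=\frac12\sum_{m_j=m}C_j\,\frac{\Phi(z)+w_j}{\Phi(z)-w_j}.
$$
\end{theorem}

Thus Carleman's formulas hold for every piecewise analytic Jordan curve, and the bound $\alpha_n=O(1/n)$
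of \cite{St} holds exactly when there is no peak. The theorems say nothing about $p_n$ on $\Gamma$ itself,
and our proof gives no rate for the terms $o(1/n)$.

The computations in \cite{St} allow a check of the constants. For the hypocycloid with three cusps,
Corollary~\ref{cor:hypo} gives
\begin{equation}\label{eq:deltoid}
-\log(1-\alpha_n)=\frac{2.7076\ldots}{\sqrt{n+1}}-\frac9{4(n+1)}+o\Big(\frac1n\Big).
\end{equation}
Table~3 of \cite{St} lists $\sqrt{(1-\alpha_n)/(1-\alpha_{n-1})}-1$ for this curve; its rate of decay was left
undecided there. Table~\ref{tab} compares these values with those obtained from \eqref{eq:deltoid} by
discarding the remainder. This is only an illustration, since we do not estimate the difference of
consecutive remainders to this accuracy.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
$n$&first term of \eqref{eq:deltoid}&both terms&computed in \cite{St}\\ \hline
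300&12.99&11.75&11.78\\
350&10.32&9.40&9.42\\
400&8.45&7.74&7.76\\ \hline
\end{tabular}
\medskip
\caption{The hypocycloid with three cusps, in units of $10^{-5}$.}\label{tab}
\end{table}

We turn to earlier work. Carleman \cite{Ca} showed that the errors in \eqref{eq:errors} decay geometrically
for analytic $\Gamma$, and Suetin \cite{Su} obtained power rates for smooth $\Gamma$. The two results closest to
ours are the following.

\begin{mythm}[Stylianopoulos \cite{St}; Beckermann and Stylianopoulos \cite{BS}]
If $\Gamma$ consists of finitely many analytic arcs and has no cusps, then $\alpha_n=O(1/n)$, and $A_n(z)=O(1/n)$
locally uniformly in $\Omega$.
\end{mythm}

\begin{mythm}[Johansson and Viklund \cite{JV}]
For the same curves,
$$
-\sum_{l<n}\log(1-\alpha_l)=\Big(\sum_j\frac{(1-\theta_j)^2}{6\theta_j}+o(1)\Big)\log n .
$$
\end{mythm}

So the corner constant in \eqref{eq:kappa} is that of \cite{JV}. Mi\~na-D\'iaz \cite{MD} showed by an example
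that the order $1/n$ is attained, and Mi\~na-D\'iaz and Wennman \cite{MW} continued the asymptotics across $\Gamma$
for reflection-invariant corners. The upper bounds in these papers use that $\Gamma$ is quasiconformal, or
equivalently that its Grunsky operator has norm less than one. This fails at a cusp. Faber and Chebyshev polynomials on curves
with cusps are studied in \cite{MRW}. Szeg\H{o} functions are familiar for Bergman polynomials with a weight
\cite{Su,HW,Hu}. Here there is no weight, and the Szeg\H{o} function is created by the geometry.

We construct explicit functions in $L^2(G)$ that represent evaluation of polynomials at exterior points, and
then compute their distance from the polynomials. They replace the quasiconformal reflection of \cite{St}, and are
akin to the solution of the $\db$-problem of Its and Takhtajan \cite{IT}. Several other ideas are borrowed.
At a peak, $p_n$ is a sum of two waves, as in Widom's theory for arcs \cite{Wi}. The tip behaves like the endpoint of a
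Jacobi weight, where Bessel functions appear \cite{KMVV}, and we identify limits there through entire functions of
exponential type, as Lubinsky does \cite{Lu}. The approximation of negative powers in Section~\ref{sec:poly} is in the
manner of Dzyadyk \cite{DS}. At a corner we use dilation invariance, as in \cite{JV}, and the
classical extremal problem of Szeg\H{o} and Krein.

Section~\ref{sec:prelim} contains the construction and states three auxiliary theorems. Section~\ref{sec:poly}
treats polynomials near a peak. The auxiliary theorems are proved in Sections~\ref{sec:corner} and \ref{sec:pa}, and the main
theorems in Section~\ref{sec:main}. Section~\ref{sec:appl} gives applications.

\section{Preliminary results}\label{sec:prelim}
Put $N:=n+1$. The letters $c,C$ denote positive constants independent of $N$, and \emph{negligible} means
$O(N^{-r})$ for every $r$. We write $\mathbb P_n$ for the polynomials of degree at most $n$, and $\Pi$ for
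the orthogonal projection of $L^2(G)$ onto $\mathbb P_n$. The Beurling transform $\cB$ is the unitary operator on
$L^2(\mathbb C)$ with $\cB\db=\partial$.

We use the variable $t=x+iy$ modulo $2\pi$, and set $\psi(t):=\Psi(e^{it})$ for $y\le0$ and $w_j=e^{it_j}$.
Fix a periodic function $\rho(x)$ which is smooth and positive off the points $t_j$ and equals $|x-t_j|$ near $t_j$.
When working at one vertex we drop the index $j$, write $t$ for $t-t_j$, and suppress the resulting
unimodular factors such as $w_j^N$. A peak is then moved to $0$, with $G$ tangent to the positive axis.
We also use the words peak and corner for the points $t_j$.

\subsection{The conformal map near the vertices}
\begin{lemma}\label{lem:geom}
For small $c_0,\beta>0$, the map $\psi$ continues analytically to $\Lambda:=\{y<c_0\rho(x)\}$, and $\Lambda$ is a
finite union of open sets on which $\psi$ is univalent. Near each real point other than a peak, $\psi$ is
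univalent on $\Lambda$ and maps $\Lambda\cap\{y>0\}$ into $G$.

\textup{(a)} At a corner, let $\omega:=2-\theta$ and $\psi_0(t):=((it)^\omega-1)/\omega$, read as $\log(it)$ if
$\omega=0$. Let $\Omega_0:=\psi_0(\{y<0\})$ and $G_0:=\mathbb C\setminus\overline{\Omega_0}$. There are complex
affine maps $Z_N$ such that $Z_N(\psi(t/N))\to\psi_0(t)$ locally uniformly in $\{y<c_0|x|\}$. Every compact
subset of $G_0$, respectively $\Omega_0$, lies in $Z_N(G)$, respectively $Z_N(\Omega)$, for large $N$.

\textup{(b)} At a peak, $\psi(t)=at^2(1+O(|t|^\beta))$ in $\Lambda$, with $a>0$. In the sectors
$|\arg(\pm t)|<c$, $|t|<c$, there are analytic functions
$$
\sigma(t)=-t\,(1+O(|t|^\beta)),\qquad \delta(t)=\tfrac12\tau\,(\pm t)^m(1+O(|t|^\beta)),
$$
such that $\psi\circ\sigma=\psi$ and $\delta$ is real on the real axis. Near $0$, $\psi$ maps each of the two regions
$\{\pm x>0,\ 0<y<\delta(x)\}$ conformally onto the part of $G$ near the peak. Moreover,
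\begin{equation}\label{eq:hdelta}
(h|\Phi'|)(\psi(x))=\delta(x)\{1+o(\delta(x)/|x|)\},\qquad x\to0 .
\end{equation}
\end{lemma}

\begin{proof}
In suitable coordinates, an arc ending at a vertex is parametrized by $X+ig(X)$, $X\ge0$, where $g$ is a convergent Puiseux
series and $g(X)=O(X^{1+\beta})$. This parametrization is univalent in a sector about the positive axis.
So the Schwarz reflection in the arc is defined in a sector, where it has the form
$\overline z(1+O(|z|^\beta))$. By Lindel\"of's theorems \cite[Ch.~3]{Po}, both
$$
\arg(\psi(t)-z_j)-(2-\theta)\arg t\qquad\text{and}\qquad\arg\psi'(t)-(1-\theta)\arg t
$$
have limits as $t\to0$, $y<0$. By the first limit, thin sectors below the real axis are mapped into thin sectors along the arcs.
Reflection therefore continues $\psi$ to $\Lambda$. At a corner the two reflected sectors are disjoint subsets
of $G$. This proves the opening assertions.

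(a) The second limit implies $t\psi''/\psi'\to\omega-1$ nontangentially. Choose $Z_N$ so that
$Z_N(\psi(t/N))$ has the same value and derivative at $-i$ as $\psi_0$. Convergence follows for $y<0$, and then
on the larger sector, because normalized univalent functions form a normal family. The two arcs are $C^1$ up to the vertex.
Hence their images under $Z_N$ converge to the half-lines (lines, if $\omega=0$) bounding $\Omega_0$, while the rest of
$\Gamma$ goes to infinity. Each component of $G_0$ meets $\psi_0(\{0<y<c_0|x|\})$, so the last claim follows.

(b) The square root maps $\Omega$ near $0$ onto a region bounded near $0$ by a $C^{1,\beta}$ arc. The
Kellogg--Warschawski theorem \cite[Thm~3.6]{Po} gives the formula for $\psi$ when $y\le0$, and reflection preserves it.
Thus $\psi$ has two inverse branches $\pm\sqrt{z/a}\,(1+O(|z|^{\beta/2}))$ near the positive axis, and $\sigma$
is the map interchanging them. Let $X+ig_\mp(X)$ be the lower and upper arcs, with
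$g_+-g_-=bX^\nu(1+O(X^\beta))$. The first branch is real on the lower arc. Its value at $X+ig_+(X)$ is
therefore $x(X)+iy(X)$, where $x(X)$ and $y(X)$ are real for real $X$, analytic in a sector, and equal there to
$\sqrt{X/a}$ and $bX^\nu/(2\sqrt{aX})$ up to factors $1+O(|X|^{\beta/2})$. Eliminating $X$ gives $\delta$,
with $\tau=ba^{\nu-1}$. The other branch is treated alike.

The point of the opposite arc nearest to $\psi(x)$ is $\psi(x+t')$, where $t'=s\delta(x)+i\delta(x+s\delta(x))$
with $s$ real and bounded. Since $\psi''/\psi'=(1+o(1))/x$ and $\delta'=O(\delta/|x|)$,
$$
|\psi(x+t')-\psi(x)|=|\psi'(x)t'|\,\Big|1+\frac{t'}{2x}(1+o(1))\Big|
=\delta|\psi'(x)|\sqrt{1+s^2}\,\Big\{1+O\Big(\frac{|s|\delta}{|x|}\Big)+o\Big(\frac\delta{|x|}\Big)\Big\}.
$$
Minimizing over $s$ gives \eqref{eq:hdelta}, and hence \eqref{eq:tau}.
\end{proof}

Keeping $\delta$ unchanged close to the peaks, extend it to a periodic function which is smooth and positive
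elsewhere. We take it so small that $\psi$ maps
$$
\Sigma:=\{0<y<\min(\delta(x),c_0\rho(x))\}
$$
into $G$. By Lemma~\ref{lem:geom} and compactness,
\begin{equation}\label{eq:sheets}
\psi\text{ is one-to-one on }\Sigma\cap\{y<c\}\text{ over the complement of any neighbourhood of the peaks},
\end{equation}
where $c$ depends on the neighbourhood. Decreasing $c_0$, we also extend $\delta$ smoothly to
$\Lambda\cap\{y\ge0\}$, so that near the peaks it is analytic with $|\arg\delta|<\pi/4$, and elsewhere $\re\delta\ge c$.

\subsection{The Szeg\H{o} function}
Put $v:=2N\delta$ and $W:=1-e^{-v}$. The function
\begin{equation}\label{eq:TS}
\exp\Big\{\frac1{4\pi i}\int_0^{2\pi}\cot\frac{s-t}2\,\log W(s)\,ds\Big\}
\end{equation}
is denoted by $T(t)$ for $y>0$ and by $S(t)$ for $y<0$. On the real axis,
$T=\sqrt W e^{i\phi}=SW=1/\overline S$, with $\phi$ real. We extend $S$ to $\Lambda$ by $S:=T/W$ for $y\ge0$.
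This extension is analytic near the peaks, and $\db S$ is negligible elsewhere.

\begin{lemma}\label{lem:S}
\textup{(i)} $\log S(t)=\frac12I_n(\psi(t))+o(1/N)$, uniformly for $y\le-c$.

\textup{(ii)} Away from the peaks, $\log S$ and its derivatives on either side of the real axis tend to zero.
Near a peak, with $\eta:=(\tau N)^{-1/m}$, we have in $\Lambda$
$$
|S(t)|\asymp1+|t/\eta|^{-m/2},\qquad |(\log S)^{(r)}(t)|\le C_r|t|^{-r}\quad(r\ge1),
$$
and $S(t)=(it/\eta)^{-m/2}(1+o(1))$ for $t=O(1/N)$.

\textup{(iii)} The measures $\phi'(x)\big(1-\frac v{e^v-1}\big)dx$ have bounded total variation, and converge weakly to
the sum of the point masses $\pi m_j/4$ at the peaks.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:hdelta}, near a peak the logarithms in \eqref{eq:In} and \eqref{eq:TS} differ in modulus by
$o(1)\,v^2/(N|x|(e^{v/2}-1))$, with $o(1)$ referring to $x\to0$. The measures $v^2dx/(|x|(e^{v/2}-1))$ have bounded
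mass and concentrate at $0$. Away from the peaks both logarithms are negligible.

(ii) Let $L_j$ be $\log W$ times a fixed smooth cutoff at the peak $t_j$, and let $T_j$ be the corresponding factor of $T$.
Then $\|L_j\|_1=O(\eta)$. The function $\log W-\sum L_j$ is negligible with all its derivatives, and so is
$L_j$ away from $t_j$. So $\log T_j$ and its derivatives are $O(\eta)$ away from $t_j$. Near $t_j=0$ we may replace the kernel in
\eqref{eq:TS} by $1/(2\pi i(s-t))$, with an analytic error $O(\eta)$. The function
$$
L_j(\eta s)-\frac m2\log\frac{s^2}{1+s^2}
$$
vanishes at $0$ and $\infty$, has derivative $O(\min(|s|^{\beta-1},|s|^{-3}))$ uniformly in $N$, and tends to an
even function. By the Plemelj--Privalov theorem its Cauchy integral is uniformly H\"older continuous in the closed
upper half-plane. It is also $O(1/|s|)$ at infinity and $o(1)$ at $0$. The subtracted term has Cauchy integral
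$\frac m2\log\frac s{s+i}$. Hence, with constants $\epsilon_N\to0$,
\begin{equation}\label{eq:Tj}
\log T_j(t)=\begin{cases}\frac m2\log(-it/\eta)+\epsilon_N+O(|t/\eta|^\beta),&|t|\le\eta,\\
O(\eta/|t|),&\eta\le|t|\le c .\end{cases}
\end{equation}
Now $S(t)=1/\overline{T(\overline t)}$ for $y<0$, and $T=SW$. In the sectors about the real axis,
$\log W=m\log(\pm t/\eta)+O(|t/\eta|^\beta)$ for $|t|\le\eta$, and $\log W=O(\eta/|t|)$ for $|t|\ge\eta$. So \eqref{eq:Tj} persists in
a sector larger than the upper half-plane, and the reflected estimate holds for $S$. Cauchy's inequalities and
$N\eta\to\infty$ give (ii).

(iii) Let $\phi_j:=\arg T_j$. By \eqref{eq:Tj} and Cauchy's inequalities,
$|x\phi_j'(x)|\le C\min(|x/\eta|^\beta,|\eta/x|)$ for $|x|\le\pi$. So the measures $|\phi_j'|dx$ are bounded and concentrate at $0$.
Also $\phi_j(0-)-\phi_j(0+)=\pi m/2$, whence $\int\phi_j'\,dx=\pi m/2$.

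The periodic function $\sin t\,\{(\log T_j)'\}^2$ is analytic for $y>0$, vanishes as $y\to\infty$, and is asymptotic to $m^2/(4t)$ at $0$.
Its principal value integral over a period is thus $\pi im^2/4$. Taking imaginary parts,
$\int\sin x\,L_j'\phi_j'\,dx=\pi m^2/4$. Near $0$,
$$
\frac v{e^v-1}=\frac v{v'}\,L_j'=\frac{\sin x}m\,L_j'\,(1+O(|x|^\beta)).
$$
Hence $\int\phi_j'\,v/(e^v-1)\,dx\to\pi m/4$, and (iii) follows.
\end{proof}

\subsection{Results for a corner}
Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,c_0/4]$ and to $0$ on $[c_0/2,\infty)$. Put
$\chi(t):=\chi_0(y/\rho(x))$. In the limiting geometry of Lemma~\ref{lem:geom}(a) we take $\rho(x)=|x|$.
Call $\varphi^+\in C_c^\infty(1,\infty)$ and $\varphi^-\in C_c^\infty(0,1)$ \emph{admissible} if
$\int\varphi^\pm=-1$. Then the functions
$$
\cE^\pm(t):=e^{it}+\int\varphi^\pm(k)e^{ikt}\,dk
$$
vanish at $0$. The next result is proved in Section~\ref{sec:corner}.

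\begin{theorem}\label{thm:corner}
Let $0<\theta\le2$ and $\epsilon>0$. There are admissible $\varphi^\pm$ and $U\in C_c^\infty(G_0)$ such that
$U^+:=(\chi\cE^+)\circ\psi_0^{-1}+U$ and $U^-:=(\chi\cE^-)\circ\psi_0^{-1}$, the compositions being extended by
zero, satisfy
\begin{gather}
\|\partial(U^+-U^-)+\cB\db U^-\|_{L^2(G_0)}<\epsilon,\label{eq:corner1}\\
\Big|\,\|\db U^+\|^2_{L^2(G_0)}+\pi\int k|\varphi^+(k)|^2dk-\frac{\pi(1-\theta)^2}{6\theta}\Big|<\epsilon .\label{eq:corner2}
\end{gather}
\end{theorem}

\subsection{Results for piecewise analytic boundary}
Fix $\epsilon\in(0,1)$, and choose $\varphi_j^\pm$ and $U_j$ at each corner by Theorem~\ref{thm:corner}. Put
$$
E^\pm(t):=e^{iNt}+\sum_{\text{corners}}\frac{c_j^\pm w_j^N}N\sum_l\varphi_j^\pm(l/N)\,e^{il(t-t_j)} .
$$
By Poisson summation, we can choose $c_j^\pm$, differing negligibly from $1$, so that $E^\pm$ vanishes
at all the corners. The same formula shows that $w_j^{-N}E^\pm(t)$ differs negligibly from $\cE_j^\pm(N(t-t_j))$
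near the corner $t_j$, and that $E^\pm$ differs negligibly from $e^{iNt}$ away from the corners. This holds for $y\ge-2/N$, with all derivatives.
For $y\ge0$, the $r$-th derivatives of $E^\pm$ are $O(N^re^{-cNy})$.

Fix $R>1$, and take $c_0$ so small that $c_0\rho<\frac12\log R$. For $R\le|w_0|\le\infty$ let
$$
K(t):=\frac1{1-e^{-it}/\overline{w_0}},\qquad K_j:=K(t_j),\qquad\text{so that}\quad\overline{K_j}=\frac{w_0}{w_0-w_j}.
$$
These functions are analytic and uniformly bounded on a neighbourhood of $\Lambda$, and $K=1$ for $w_0=\infty$. Define on $\Sigma$
$$
V_K(t):=K(x)S(x)E^+(t)\chi(t)\big(1-e^{-2N(\delta(x)-y)}\big).
$$
This function vanishes on the upper boundary of $\Sigma$ and equals $KTE^+$ on the real axis. Our test function is
$$
u_K(z):=\sum_{t\in\Sigma,\ \psi(t)=z}\frac{\partial V_K(t)}{\psi'(t)}
+\sum_{\text{corners}}K_jw_j^N\,\partial(U_j\circ Z_{j,N})(z),\qquad z\in G ,
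$$
where $Z_{j,N}$ is the map of Lemma~\ref{lem:geom}(a). We shall see in Section~\ref{sec:pa} that $u_K\in L^2(G)$.

\begin{lemma}\label{lem:repr}
For $Q\in\mathbb P_n$ and large $N$ we have $\langle Q,u_K\rangle=\pi g_Q(w_0)$, where, with $w=e^{it}$,
$$
g_Q(w):=\frac{Q(\Psi(w))\Psi'(w)}{w^nS(t)}\,e_N(w).
$$
Here $e_N$ is a polynomial in $1/w$ with $e_N(\infty)=1$, and $e_N-1$ is negligible for $|w|\ge R$.
\end{lemma}

\begin{proof}
On the real axis $\overline{E^+}=w^{-N}e_N(w)$ with $e_N$ as stated, since the other frequencies of $E^+$ exceed $(1+c)N$.
The functions $U_j\circ Z_{j,N}$ have compact support in $G$ and contribute nothing. Green's formula on $\Sigma$ gives
$$
\langle Q,u_K\rangle=\int_\Sigma(Q\circ\psi)\psi'\;\db\,\overline{V_K}\,dA
=\frac1{2i}\int_0^{2\pi}(Q\circ\psi)\psi'\,\overline{KTE^+}\,dx
=\frac12\int_0^{2\pi}\frac{g_Q(e^{ix})\,dx}{1-e^{ix}/w_0}.
$$
Small arcs about the $t_j$ contribute nothing in the limit, because $V_K$ is bounded and, by Koebe's distortion theorem,
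$(t-t_j)\psi'(t)\to0$. Since $\Gamma$ is rectifiable and $|1/S|\le1$ for $y<0$, we have $g_Q\in H^1(\Delta)$. Cauchy's formula
completes the proof.
\end{proof}

The next two theorems are proved in Section~\ref{sec:pa}. They hold uniformly in $w_0$, and the constant
in $O(\epsilon)$ does not depend on $\epsilon$.

\begin{theorem}\label{thm:energy}
As $N\to\infty$,
$$
\langle u_1,u_K\rangle=\pi N+\pi\sum_{\textup{corners}}\kappa_j\overline{K_j}
+\sum_{\textup{peaks}}\Big(\frac{\pi m_j}8+\frac{\cos\pi\nu_j}2\Big)\overline{K_j}+O(\epsilon)+o(1).
$$
\end{theorem}

\begin{theorem}\label{thm:defect}
As $N\to\infty$,
$$
\langle u_1-\Pi u_1,u_K\rangle
=\sum_{\textup{peaks}}\Big(\frac{\pi m_j(m_j+2)}8+\frac{\cos\pi\nu_j}2\Big)\overline{K_j}+O(\epsilon)+o(1).
$$
\end{theorem}

\section{A polynomial lemma}\label{sec:poly}
Consider a peak at $0$, and fix a small $x_0>0$. For $f\in L^2(G)$ put
$$
(\cI f)(\xi,s):=f(\psi(t))\,\psi'(t)\sqrt{\delta(x)/N},\qquad x=\xi/N,\quad t=x+is\delta(x),
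$$
if $0<x<x_0$, and $\cI f:=0$ if $x\ge x_0$. This maps $L^2$ of a neighbourhood of the peak in $G$ isometrically into
$\mathcal H:=L^2((0,\infty)\times(0,1))$. We call a sequence $f_N$ \emph{compact at the peak} if
$\{\cI f_N\}$ is relatively compact in $\mathcal H$ and the norm of $f_N$ over the rest of $G$ tends to zero.
Let $\cP^*$ consist of the functions $\xi^{\nu+1/2}g(\xi)$, with $g$ even, entire and of exponential type at most
$1$. Let $\cP:=\cP^*\cap\mathcal H$.

\begin{lemma}\label{lem:poly}
\textup{(a)} If $Q_N\in\mathbb P_n$ and $Q_N/(1+N^2|z|)$ is bounded in $L^2(G)$, then a subsequence of $\cI Q_N$
converges, uniformly on bounded sets, to an element of $\cP^*$.

\textup{(b)} If $d_N$ is bounded in $L^2(G)$ and orthogonal to $\mathbb P_n$, then every weak limit point of $\cI d_N$
is orthogonal to $\cP$.

\textup{(c)} Let $\mu_N(z)=N^{\nu+1}\widetilde\mu_N(N^2z)$, with $\widetilde\mu_N$ bounded in the Schwartz class of
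$\mathbb C$. Then there are $Q_N\in\mathbb P_n$ such that $\cB\mu_N-Q_N$ is compact at the peak.
\end{lemma}

\begin{proof}
Fix an integer $L>2+\max\nu_j$. If continuous functions $g_N$ converge to $g$ locally uniformly in $\mathbb C$, then
Lemma~\ref{lem:geom}(b) gives
\begin{equation}\label{eq:Ilimit}
\cI\big[N^{\nu+1}g_N(N^2z)\big]\to a\sqrt{2\tau}\,\xi^{\nu+1/2}g(a\xi^2)
\end{equation}
uniformly on bounded sets. If also $|g_N(N^2z)|\le C(1+N^2|z|)^{-L}$ on $G$, then by dominated convergence
\eqref{eq:Ilimit} holds in $\mathcal H$ and the sequence is compact at the peak.

(a) On $\overline G$ we have $|1+N^2z|\asymp1+N^2|z|$. Let the maximum $\mathsf M$ of $|Q_N(z)|\,|1+N^2z|^{-L}$ on
$\overline G$ be attained at $z^*\in\Gamma$. On bounded parts of $\overline\Omega$ we have $|\Phi(z)-w_j|^2\asymp|z|$. So the
maximum principle, applied to $Q_N\Phi^{-n}(1+N(1-w_j/\Phi))^{-2L}$, gives
\begin{equation}\label{eq:BW}
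|Q_N(z)|\le C\mathsf M\,(1+N^2|z|)^L|\Phi(z)|^n
\end{equation}
there. By L\"owner's inequality, $|\Phi|\le1+C/N$ within distance $N^{-2}$ of $\Gamma$. Hence $|Q_N|\le C|Q_N(z^*)|$ on the
disk $|z-z^*|\le N^{-2}$, and so $|Q_N|\ge|Q_N(z^*)|/2$ on a concentric disk of radius $cN^{-2}$. This disk meets
$G$ in area at least $cN^{-2\nu-2}$ if $z^*$ is near $0$, and at least $cN^{-2\max\nu_j-2}$ in any case.
By the choice of $L$, the hypothesis gives $\mathsf M\le CN^{\nu+1}$ in both cases. Thus
$N^{-\nu-1}Q_N(a\xi^2/N^2)$ is a normal family. By \eqref{eq:BW}, its limits are
$O((1+|\xi|)^{2L}e^{|\im\xi|})$. Now apply \eqref{eq:Ilimit}.

For (b) and (c) we need polynomials concentrated at $0$. Since $\Gamma$ has bounded rotation, its Faber polynomials
satisfy $|F_M|\le B$ on $\overline G$, with $B$ independent of $M$ \cite[Ch.~I, \S6]{Ga}. Hence $|F_M-\Phi^M|\le B+1$ in $\Omega$.
Put $z_M:=\psi(-iM^{-1}\log(2B+2))$. Then $|F_M(z_M)|\le C$ and $|F_M(z_M)-F_M(0)|\ge1$. Also $|z-z_M|\asymp|z|+M^{-2}$ on $\overline G$. So
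$$
P_M(z):=\frac{F_M(z)-F_M(z_M)}{z-z_M}\cdot\frac{z_M}{F_M(z_M)-F_M(0)}
$$
has degree less than $M$, and
\begin{equation}\label{eq:peakpoly}
P_M(0)=1,\qquad|P_M(z)|\le C(1+M^2|z|)^{-1}\quad\text{on }\overline G .
\end{equation}

(b) Let $d$ be a weak limit point, and let $0<\varepsilon<1/L$. By the Bernstein--Walsh lemma, along a subsequence
$P_{\lfloor\varepsilon N\rfloor}(a\xi^2/N^2)$ tends to an entire function $r_\varepsilon$ of type at most $\varepsilon$.
By \eqref{eq:peakpoly} and Bernstein's inequality, $r_\varepsilon\to1$ boundedly on $\mathbb R$ as $\varepsilon\to0$.
Similarly, for $0<k\le1-L\varepsilon$, along a further subsequence $F_{\lfloor kN\rfloor}(a\xi^2/N^2)$ tends to an even entire function, which differs from
$e^{ik\xi}$ by a bounded amount for $\im\xi<0$. By Liouville's theorem it is $2\cos k\xi$ plus a constant.

Test $d_N$ against $N^{\nu+1}P_{\lfloor\varepsilon N\rfloor}^L$ and against
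$N^{\nu+1}P_{\lfloor\varepsilon N\rfloor}^LF_{\lfloor kN\rfloor}$, both of which lie in $\mathbb P_n$. By \eqref{eq:Ilimit}, $d$ is
orthogonal to $\xi^{\nu+1/2}r_\varepsilon^L\cos k\xi$ for $0\le k\le1-L\varepsilon$. Now let $\xi^{\nu+1/2}g\in\cP$. Then
$g\in L^2(\mathbb R)$, and by the Paley--Wiener theorem $g((1-L\varepsilon)\xi)$ is an integral of these cosines against an $L^1$ density.
So $d$ is orthogonal to $\xi^{\nu+1/2}r_\varepsilon^L\,g((1-L\varepsilon)\xi)$. Let $\varepsilon\to0$.

(c) The functions $\cB\widetilde\mu_N$ are bounded together with their gradients. Expansion of the kernel gives
$\cB\widetilde\mu_N(Z)=\sum_{l=2}^Lc_{l,N}Z^{-l}+O(|Z|^{-L})$ for $|Z|\ge1$, with bounded coefficients. Take
$M:=\lfloor N/L^2\rfloor$ and
$$
Q_N(z):=N^{\nu+1}\big(1-P_M(z)^L\big)^L\sum_{l=2}^Lc_{l,N}(N^2z)^{-l}.
$$
This lies in $\mathbb P_n$, since $P_M(0)=1$. The Bernstein--Walsh lemma and the maximum principle show that
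$N^{-\nu-1}Q_N(Z/N^2)$ is locally bounded, hence equicontinuous. By \eqref{eq:peakpoly},
$|\cB\mu_N-Q_N|\le CN^{\nu+1}(1+N^2|z|)^{-L}$ on $G$. The claim follows from \eqref{eq:Ilimit} and the
Arzel\`a--Ascoli theorem.
\end{proof}

\section{Proofs for a corner}\label{sec:corner}
\subsection{Proof of Theorem~\ref{thm:corner}}
Put $b^\pm(\xi):=1+\int\varphi^\pm(k)k^{i\xi}dk$, so that $b^\pm(0)=0$. Mellin inversion of the exponential gives
\begin{equation}\label{eq:mellin}
\cE^\pm(t)=\frac1{2\pi}\int_{\mathbb R}\Gamma(-i\xi)\,b^\pm(\xi)\,(-it)^{i\xi}d\xi,\qquad y>0 .
\end{equation}
All the norms in the theorem are conformally invariant. Suppose first that $\omega>0$, and use the coordinate
$z=(e^{\omega(X+iY)}-1)/\omega$, which extends $X+iY=\log(it)$. With $\ell:=\pi\theta/\omega$, the variable $Y$ has period
$\pi+\ell$. The set $\Omega_0$ is the strip $|Y|<\pi/2$, and $G_0$ is the strip $|Y'|<\ell/2$, where $Y':=Y-(\pi+\ell)/2$.

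It suffices to find $U$ in the closure of $C_c^\infty(G_0)$ in the Dirichlet norm. We take the $U$ that minimizes
$\|\db U^+\|_{L^2(G_0)}$, so that $U^+$ is harmonic in $G_0$. Let $H$ satisfy $\db H=\db U^-$ and $\partial H=\cB\db U^-$. Then $H$ is
analytic in $\Omega_0$, and $U^--H$ is analytic in $G_0$.

The cutoff $\chi$ depends only on $Y$. Take Fourier transforms in $X$ on each line $Y=\mathrm{const}$, and remove the factors
$\Gamma(-i\xi)b^\pm(\xi)$. By \eqref{eq:mellin}, the transforms of both $U^+$ and $U^-$ on $G_0$ have the limits $e^{\pi\xi/2}$ at
$Y=\pi/2$ and $e^{-\pi\xi/2}$ at $Y=-\pi/2$. The transform of $H$ is continuous in $Y$ for almost every $\xi$, since $\nabla H\in L^2$.
The transforms of $U^+$ and $U^--H$ on $G_0$, and of $H$ on $\Omega_0$, have the forms
$$
c_1e^{-\xi Y'}+c_2e^{\xi Y'},\qquad c_3e^{-\xi Y'},\qquad c_4e^{-\xi Y}.
$$
Matching on the two edges gives
$e^{\pm\pi\xi/2}=c_1e^{\pm\ell\xi/2}+c_2e^{\mp\ell\xi/2}=c_3e^{\pm\ell\xi/2}+c_4e^{\mp\pi\xi/2}$. Hence
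$$
c_1=\frac{\sinh\frac{(\ell+\pi)\xi}2}{\sinh\ell\xi},\quad
c_2=\frac{\sinh\frac{(\ell-\pi)\xi}2}{\sinh\ell\xi},\quad
\frac{c_3}{c_1}=\cM(\xi):=\frac{(1-e^{-2\pi|\xi|})(1-e^{-2\ell|\xi|})}{(1-e^{-(\pi+\ell)|\xi|})^2}\le1 .
$$
Since $|\Gamma(-i\xi)|^2=\pi/(\xi\sinh\pi\xi)$, Plancherel's theorem yields
\begin{gather}
\|\partial(U^+-U^-+H)\|^2_{L^2(G_0)}=\frac12\int_{\mathbb R}\frac{|b^+-\cM b^-|^2}{\cM}\,d\xi,\label{eq:gap}\\
\|\db U^+\|^2_{L^2(G_0)}+\pi\int k|\varphi^+|^2dk
=\frac12\int_{\mathbb R}\Big\{\Big(\frac1\cM-1\Big)|b^+|^2+|b^+-1|^2\Big\}d\xi .\label{eq:cost}
\end{gather}

If $\omega=0$, then $z=X+iY$, and $G_0$ consists of the half-planes $Y>\pi/2$ and $Y<-\pi/2$. For $\xi>0$ the
transform of $U^+$ is $e^{\xi(\pi-Y)}$ on the first and $e^{\xi Y}$ on the second. That of $U^--H$ is
$(1-e^{-2\pi\xi})e^{\xi(\pi-Y)}$ on the first and $0$ on the second. The case $\xi<0$ is symmetric.
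So \eqref{eq:gap} and \eqref{eq:cost} hold with $\ell=\infty$.

It remains to choose $b^\pm$. Let $H^p$ denote the Hardy spaces of the upper half-plane. Since
$\log\cM\in L^1\cap L^2$, we may define
$$
\log\cD(\xi):=\frac1{2\pi i}\int_{\mathbb R}\frac{\log\cM(s)}{s-\xi}\,ds\in H^2 .
$$
Then $|\cD|^2=\cM$ on $\mathbb R$, $|\cD|\le1$, and $\cD-1\in H^2$. The admissible functions $b^+-1$ are the Fourier
transforms of the functions in $C_c^\infty(0,\infty)$ with integral $-1$. They are dense in $H^2$, because
integration is an unbounded functional on $L^2(0,\infty)$. Likewise the functions $\overline{b^-}-1$ are dense in $H^2$.

We claim that $b^+$ can approximate $\cD$ in $L^2(d\xi/\cM)$. A product $b_1b_2$ of two admissible functions $b^+$ is
admissible, and
$$
\|b_1b_2-\cD\|_{L^2(d\xi/\cM)}\le\|b_1-1\|_2+\sup\big(|b_1|/\sqrt{\cM}\big)\,\|b_2-\cD\|_2 .
$$
The supremum is finite, since $b_1(0)=0$ and $\cM\ge c\min(1,|\xi|)$. So we choose first $b_1$ and then $b_2$.
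Next, $b^-$ can approximate $1/\overline\cD$ in $L^2(\cM\,d\xi)$. Indeed, let $\cD_\varepsilon$ be formed in the same way from
$\max(\cM,\varepsilon)$. Then $b^-$ can approximate $1/\overline{\cD_\varepsilon}$ in $L^2$, and
$\|\cD/\cD_\varepsilon-1\|_2\le\|\log(\cD/\cD_\varepsilon)\|_2\to0$.

With these choices \eqref{eq:gap} tends to $0$, and \eqref{eq:cost} tends to $\int(1-\re\cD)\,d\xi$. The function
$\cD-1-\log\cD$ is bounded in modulus by $|\log\cD|^2$. It therefore lies in $H^1$ and has integral zero. Thus
$$
\int_{\mathbb R}(1-\re\cD)\,d\xi=-\frac12\int_{\mathbb R}\log\cM\,d\xi
=\frac{\pi^2}6\Big(\frac1{2\pi}+\frac1{2\ell}-\frac2{\pi+\ell}\Big)=\frac{\pi(1-\theta)^2}{6\theta},
$$
which completes the proof.\qed

\section{Proofs for piecewise analytic boundary}\label{sec:pa}
To obtain uniformity we allow $w_0$ to depend on $N$. Passing to subsequences, we may assume that it converges; in limits,
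$K_j$ denotes the limiting value.

On $\Sigma^0:=\{0<y<\delta(x)\}$ put
$$
V_K^0:=e^{iNx}B_K,\qquad B_K:=K(x)S(x)(e^{-Ny}-e^{Ny-v(x)})=K(x)T(x)\Theta,\qquad
\Theta:=\frac{\sinh N(\delta(x)-y)}{\sinh N\delta(x)} .
$$
Extend $V_K$ by zero to $\Sigma^0$. Outside fixed neighbourhoods of the corners, the gradient of $V_K-V_K^0$ is
negligible in $L^2$. Let $\rho_*(x)$ be the distance to the nearest peak, or $1$ if there is none. Since $0\le Ny\le v/2$,
Lemma~\ref{lem:S}(ii) gives
\begin{equation}\label{eq:dV}
\partial V_K^0=iNK(x)S(x)e^{iNt}+\tfrac12e^{iNx}\partial_xB_K,\qquad
|\partial_xB_K|\le C\sqrt{W(x)}\,e^{-Ny/2}/\rho_*(x).
\end{equation}
As $W\le2N\delta\le CN\rho_*$, it follows that $\int_0^\delta|\partial V_K^0|^2dy\le CN$. Near a corner,
$|\nabla V_K|\le CNe^{-cNy}$, because $E^+$ vanishes there. Hence $\|u_K\|_{L^2(G)}=O(\sqrt N)$.

At a peak, up to a term of negligible norm,
\begin{equation}\label{eq:twowaves}
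\cI u_K=\sqrt{\delta(x)/N}\,\big\{\partial V_K^0(t)+\partial V_K^0(\sigma(t))\,\sigma'(t)\big\}.
\end{equation}
For $x=O(1/N)$, Lemma~\ref{lem:S}(ii) gives $S(x)=(2N\delta)^{-1/2}e^{\mp i\pi m/4}(1+o(1))$ when $\pm x>0$.
Put $\xi_0:=\pi\nu/2+\pi/4$. By \eqref{eq:dV}, the two terms of \eqref{eq:twowaves} converge, uniformly on bounded sets, to
\begin{equation}\label{eq:wavelimits}
-\frac{K_j}{\sqrt2}\,e^{i(\xi-\xi_0)}\qquad\text{and}\qquad-\frac{K_j}{\sqrt2}\,e^{-i(\xi-\xi_0)} .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:energy}}
By \eqref{eq:sheets}, up to negligible terms $\langle u_1,u_K\rangle$ consists of
$\int_\Sigma\partial V_1\overline{\partial V_K}\,dA$, the terms containing some $U_j$, and the cross terms between the two
waves \eqref{eq:twowaves} at each peak. For functions $V,V'$ that vanish on the upper boundary of $\Sigma^0$, Green's formula gives
\begin{equation}\label{eq:green}
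\int_{\Sigma^0}\partial V\,\overline{\partial V'}
=\int_{\Sigma^0}\db V\,\overline{\db V'}+\frac1{2i}\int_0^{2\pi}V_x\overline{V'}dx
=\frac14\int_{\Sigma^0}\nabla V\cdot\nabla\overline{V'}+\frac1{4i}\int_0^{2\pi}V_x\overline{V'}dx .
\end{equation}

\emph{The main term.} Apply the last expression to $V_1^0$ and $V_K^0$. With $k_*:=\phi'\overline K+\frac i2\overline K{}'$,
$$
\nabla V_1^0\cdot\nabla\overline{V_K^0}=W\overline K(N^2\Theta^2+\Theta_y^2)+2NW\Theta^2k_*
+\partial_xB_1\overline{\partial_xB_K}.
$$
After an integration by parts, the boundary term is $\frac14\int W(N\overline K+k_*)\,dx$. Direct integration gives
$$
W\Big(N+\int_0^\delta(N^2\Theta^2+\Theta_y^2)\,dy\Big)=2N,\qquad
W\Big(1+2N\int_0^\delta\Theta^2dy\Big)=2\Big(1-\frac v{e^v-1}\Big).
$$
By \eqref{eq:dV}, the term $\partial_xB_1\overline{\partial_xB_K}$ contributes at most
$CN^{-1}\int\min(1,v)^2\rho_*^{-2}dx$. This is $o(1)$, because $N\eta\to\infty$ at each peak. Also $\int\overline K\,dx=2\pi$,
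$\int\overline K{}'dx=0$, and $v/(e^v-1)\to0$ in $L^1$. So Lemma~\ref{lem:S}(iii) gives
\begin{equation}\label{eq:mainterm}
\int_{\Sigma^0}\partial V_1^0\,\overline{\partial V_K^0}\,dA=\pi N+\sum_{\text{peaks}}\frac{\pi m_j}8\overline{K_j}+o(1).
\end{equation}

\emph{The corners.} We find the change in \eqref{eq:mainterm} when $V^0$ is replaced by $V$ and the $U_j$ are
included, using the middle expression in \eqref{eq:green}. In the terms containing $U_j$ we may replace $\partial$ by $\db$,
since $U_j$ has compact support. Near a corner $\db V_K^0=O(e^{-cNy})$, which tends to zero in $L^2$. Up to a term of the same size,
$\db V_K=KSE^+\db\chi$, and $|E^+\db\chi|\le CNe^{-cN|t|}$. Rescale by $N$ and use Lemma~\ref{lem:geom}(a). By dominated convergence, the area
integral changes by $\overline{K_j}\|\db U_j^+\|^2_{L^2(G_0)}+o(1)$. Likewise the change in the boundary integral tends to
$$
\frac{\overline{K_j}}{2i}\int_{\mathbb R}\big\{(\cE_j^+)'\,\overline{\cE_j^+}-i\big\}dx
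=\overline{K_j}\,\pi\int k|\varphi_j^+(k)|^2dk .
$$
Here the mixed terms vanish because $\varphi_j^+$ vanishes near $k=1$. By \eqref{eq:corner2}, the corner contributes
$\pi\kappa_j\overline{K_j}+O(\epsilon)+o(1)$.

\emph{The cross terms.} Fix $s\in(0,1)$, and write $\sigma(x+is\delta(x))=\tilde x+i\tilde y$. The number
$\sigma(x+i\delta(x))$ is real. The difference $\sigma(x+is\delta(x))-\sigma(x+i\delta(x))$ is analytic in $x$ in a sector, and equals
$i(1-s)\delta(x)(1+o(1))$ there. Hence, if $x_0$ is small,
$$
y+\tilde y\ge\delta/2,\qquad|\partial_x^ry|+|\partial_x^r\tilde y|\le C_r\delta x^{-r},\qquad
\partial_x(x-\tilde x)\ge1,\qquad|\partial_x^r\tilde x|\le C_rx^{1-r}.
$$
By the formula in \eqref{eq:dV} and Lemma~\ref{lem:S}(ii), each cross term is $e^{\pm iN(x-\tilde x)}$ times an amplitude whose $r$-th
derivative in $\xi$ is $O(\xi^{-r}e^{-cv})$. The exponential comes from $e^{-N(y+\tilde y)/2}$, and absorbs all powers of $v$.

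Let $\chi_1$ be smooth, of compact support, and equal to $1$ near $0$. Split the integral by means of $\chi_1(\xi/A)$. Two integrations
by parts show that the outer part is $O(1/A)$, the terms at $x=x_0$ being negligible. By \eqref{eq:wavelimits}, the inner part tends to
$$
\overline{K_j}\int_0^\infty\chi_1(\xi/A)\cos2(\xi-\xi_0)\,d\xi=\tfrac12\overline{K_j}\cos\pi\nu+O(1/A).
$$
Letting $A\to\infty$ completes the proof.\qed

\medskip
The next lemma solves the limiting problem at the tip. Put
$$
\cc(\xi):=\cos(\xi-\xi_0),\qquad\jj(\xi):=\sqrt{\pi\xi/2}\,J_\nu(\xi).
$$
Then $\jj\in\cP^*$ and $\cc-\jj\in L^2(0,\infty)$.

\begin{lemma}\label{lem:bessel}
The function $\cc-\jj$ is orthogonal to $\cP$, and
$2\|\cc-\jj\|^2=\pi m(m+2)/8+\frac12\cos\pi\nu$.
\end{lemma}

\begin{proof}
Let $\mu:=(4\nu^2-1)/8=m(m+2)/8$. For $\im t\ge0$ and $s:=-it$, put
$$
\mathsf h(t):=s^{\nu+1/2}e^{-s}-\sqrt{\pi/2}\;t^{\nu+1}H^{(1)}_\nu(t)
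=-\mu s^{\nu-1/2}e^{-s}(1+O(1/|s|)),\qquad t\to\infty ,
$$
where $H_\nu^{(1)}$ is the Hankel function. The function $\mathsf h$ is continuous at $0$ and real for $s>0$. For $\xi>0$ we have
$\re\mathsf h(\xi)=\xi^{\nu+1/2}(\cc-\jj)$. So, for even entire $g$,
\begin{equation}\label{eq:hg}
\int_0^X(\cc-\jj)\,\xi^{\nu+1/2}g\,d\xi=\frac12\int_{-X}^X\mathsf h\,g\,dt .
\end{equation}
Suppose that $\xi^{\nu+1/2}g\in\cP$. Then $e^{it}g\in H^2$ by the Paley--Wiener theorem, and so $(t+i)^{\nu+1/2}e^{it}g\in H^2$ by
Smirnov's theorem. Also $(t+i)^{-\nu-1/2}e^{-it}\mathsf h\in H^2$. Thus $\mathsf hg\in H^1$, and its integral is zero.
Since $\cP$ is closed under conjugation, this proves the orthogonality.

Next take $g=\xi^{-\nu-1/2}\jj$. Then $g(t)=\frac12s^{-\nu-1/2}e^s(1+O(|s|^{-1}+|e^{-2s}|))$. Moving the contour in
\eqref{eq:hg} to the upper semicircle gives $\int_0^X(\cc-\jj)\jj\,d\xi\to-\pi\mu/4$. Lommel's integral and Hankel's
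expansion give
$$
\int_0^X\jj^2d\xi=\frac\pi4\big\{X^2J_\nu'(X)^2+(X^2-\nu^2)J_\nu(X)^2\big\}=\frac X2+\frac14\sin2(X-\xi_0)+o(1).
$$
Hence $\int_0^X(\cc^2-\jj^2)\,d\xi\to\frac14\sin2\xi_0=\frac14\cos\pi\nu$. Finally,
$(\cc-\jj)^2=\cc^2-\jj^2-2(\cc-\jj)\jj$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:defect}}
\textbf{(a)} We first find $Q_K\in\mathbb P_n$ such that, in $L^2(G)$,
\begin{equation}\label{eq:split}
u_K-Q_K=\sum_jR_{K,j}+o(1).
\end{equation}
If $z_j$ is a peak, $R_{K,j}$ will be compact at $z_j$, with norm asymptotically bounded independently of $\epsilon$.
If $z_j$ is a corner, $R_{K,j}$ will tend to zero outside every neighbourhood of $z_j$, and $\limsup\|R_{K,j}\|\le|K_j|\epsilon$.

Let $\chi_N(t)$ be a smooth cutoff at scale $1/N$, which vanishes within $1/N$ of the peaks and equals $1$ beyond distance $2/N$.
Put
$$
f(t):=K(t)S(t)E^-(t)\chi(t)\chi_N(t),\qquad\widetilde f(z):=\sum_{t\in\Lambda,\ \psi(t)=z}f(t).
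$$
Since $E^-$ vanishes at the corners, $\widetilde f\in W^{1,2}_{\rm loc}(\mathbb C)$. Near infinity $\widetilde f$ is analytic and
$O(z^N)$. Subtracting the Cauchy transform of $\db\widetilde f$ therefore leaves a polynomial of degree at most $N$. Its derivative
$Q:=\partial\widetilde f-\cB\db\widetilde f$ lies in $\mathbb P_n$, and
$$
u_K-Q=(u_K-\partial\widetilde f)+\cB\db\widetilde f .
$$

Away from the vertices $\db f$ is negligible. Fixed cutoffs about the $t_j$ thus split $\db\widetilde f$ into
parts $\mu_j$ and a negligible remainder. Points of $\Lambda\setminus\overline\Sigma$ near the real axis are not mapped into $G$. So,
up to negligible terms, $u_K-\partial\widetilde f$ on $G$ comes from $\partial(V_K-f)$ on $\Sigma$ and from the $U_j$.
Suppose that $t\in\Sigma$ is away from the corners and that $\rho_*\ge2/N$. By Lemma~\ref{lem:S}(ii),
$|(KS)'|\le CW(x)^{-1/2}/\rho_*$ between $x$ and $t$. So \eqref{eq:dV} gives, up to negligible terms,
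\begin{equation}\label{eq:tail}
|\partial(V_K-f)|\le\frac{Ce^{-Ny/2}}{\rho_*\sqrt{W(x)}},\qquad
\int_0^{\delta(x)}|\partial(V_K-f)|^2dy\le\frac C{N\rho_*^2}.
\end{equation}
In particular, the part of $\Sigma$ away from all vertices contributes $o(1)$.

At a corner, let $R_{K,j}$ be the part of $u_K-\partial\widetilde f$ near $z_j$, plus $\cB\mu_j$. There
$V_K-f=\chi K(x)S(x)(E^+-E^-)$, up to a term whose gradient is $O(e^{-cNy})$. The function $\cE^+-\cE^-$ vanishes at $0$ and decays rapidly in the
upper half-plane. Pass to the variable $Z_N(z)$, transforming derivatives by the chain rule; this preserves
$L^2$ norms and commutes with $\cB$. By Lemma~\ref{lem:geom}(a) and dominated convergence, $R_{K,j}$ then converges in
$L^2(\mathbb C)$ to
$$
K_j\{\mathbf 1_{G_0}\,\partial(U_j^+-U_j^-)+\cB\db U_j^-\}.
$$
The set $Z_N(G)$ eventually avoids each compact subset of $\Omega_0$, so \eqref{eq:corner1} gives the required bound.

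At a peak, $\cI(u_K-\partial\widetilde f)$ converges in $L^2$ on bounded sets, by \eqref{eq:wavelimits} and
Lemma~\ref{lem:S}(ii). By \eqref{eq:tail}, its squared norm over $\xi>A$ is $O(1/A)+o(1)$. So it converges in $\mathcal H$.
On the support of $\db f$ near the peak, we have $|t|\ge1/N$, and either $|t|\le2/N$ or $y\ge c|t|$. There
$|S|\le C(N\eta)^{m/2}=CN^{\nu-1}$. Hence $\mu_j(z)=N^{\nu+1}\widetilde\mu(N^2z)$, where $\widetilde\mu(Z)$ and each of
its derivatives are $O(e^{-c\sqrt{|Z|}})$. Lemma~\ref{lem:poly}(c) supplies a polynomial whose difference from $\cB\mu_j$ is compact at
the peak. Adding these polynomials to $Q$ gives $Q_K$ and proves \eqref{eq:split}. At the peaks, $\epsilon$ enters only through negligible terms.

\medskip
\textbf{(b)} Let $d_N:=u_1-\Pi u_1$. By \eqref{eq:split}, $\limsup\|d_N\|$ is bounded independently of $\epsilon$. Since $d_N\perp\mathbb P_n$,
$$
\langle d_N,u_K\rangle=\sum_{\text{peaks}}\langle d_N,R_{K,j}\rangle+O(\epsilon)+o(1).
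$$
Fix a peak. The bounds following \eqref{eq:dV} show that $u_K/(1+N^2|z|)$ is bounded in $L^2(G)$. So
Lemma~\ref{lem:poly}(a) applies to both $\Pi u_1$ and $Q_K$. By \eqref{eq:wavelimits}, $\cI u_K\to-\sqrt2K_j\cc$ on bounded sets.
Hence, along a subsequence, there are $q,q_K\in\cP^*$ with
$$
\cI d_N\to-\sqrt2\,(\cc-q)\ \text{ weakly},\qquad\cI R_{K,j}\to-\sqrt2\,(K_j\cc-q_K)\ \text{ strongly in }\mathcal H .
$$
The function $q-\jj=(\cc-\jj)-(\cc-q)$ lies in $\cP$. It is also orthogonal to $\cP$, by Lemmas~\ref{lem:poly}(b) and
\ref{lem:bessel}. So $q=\jj$. Similarly $q_K-K_j\jj\in\cP$. Therefore
$$
\langle d_N,R_{K,j}\rangle\to2\langle\cc-\jj,\,K_j\cc-q_K\rangle_{\mathcal H}=2\overline{K_j}\,\|\cc-\jj\|^2 .
$$
The limit does not depend on the subsequence, and Lemma~\ref{lem:bessel} gives its value.\qed

\section{Proof of the main theorems}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
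By Lemma~\ref{lem:repr}, $u_1$ is orthogonal to $\mathbb P_{n-1}$, and $\Pi u_1=\pi g_{p_n}(\infty)\,p_n$ with
$g_{p_n}(\infty)>0$. Hence $\langle\Pi u_1,u_K\rangle=\pi^2g_{p_n}(\infty)g_{p_n}(w_0)$. Subtract the formula of
Theorem~\ref{thm:defect} from that of Theorem~\ref{thm:energy}. The cosines cancel, and
$m_j/8-m_j(m_j+2)/8=\kappa_j$. With $w=e^{it}$, put
$$
a_n(w):=\frac{1+A_n(\Psi(w))}{S(t)},\qquad\text{so that}\qquad g_{p_n}=\sqrt{N/\pi}\;a_ne_N .
$$
The factor $e_N$ has negligible effect, and $a_n$ does not depend on $\epsilon$. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{eq:final}
a_n(\infty)\,a_n(w_0)=1+\frac1N\sum_j\kappa_j\frac{w_0}{w_0-w_j}+o\Big(\frac1N\Big),
\end{equation}
uniformly for $|w_0|\ge R$. Take $w_0=\infty$. Since $1-\alpha_n=(1+A_n(\infty))^{-2}$, the theorem follows from
Lemma~\ref{lem:S}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pn}]
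We have just seen that $a_n(\infty)=1+\sum_j\kappa_j/(2N)+o(1/N)$. Dividing \eqref{eq:final} by this gives
$$
a_n(w_0)=1+\frac1{2N}\sum_j\kappa_j\frac{w_0+w_j}{w_0-w_j}+o\Big(\frac1N\Big).
$$
Now use Lemma~\ref{lem:S}(i), and recall that $R>1$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Near the peak $z_j$, substitute $\Phi(z')=w_j\exp(i(\tau_jN)^{-1/m_j}s)$ in \eqref{eq:In}. Expanding the logarithm gives
$$
\frac1{2\pi}\int_{\mathbb R}\log\frac1{1-e^{-|s|^{m_j}}}\,ds
=\frac1\pi\,\Gamma\Big(1+\frac1{m_j}\Big)\zeta\Big(1+\frac1{m_j}\Big).
$$
By \eqref{eq:tau} and dominated convergence, the peak contributes
$n^{-1/m_j}\{C_j\frac{\Phi(z)+w_j}{\Phi(z)-w_j}+o(1)\}$ to $I_n(z)$. Since $m>1$, the result follows from
Theorems~\ref{thm:lambda} and \ref{thm:pn}.
\end{proof}

\section{Applications}\label{sec:appl}
\subsection{Hypocycloids}
For $q\ge3$, the map $\Psi(w)=w+1/((q-1)w^{q-1})$ defines the hypocycloid with $q$ cusps. Its capacity is $1$.

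\begin{corollary}\label{cor:hypo}
For this curve,
$$
\log\frac{\pi\lambda_n^2}{n+1}=q\,\zeta(3/2)\sqrt{\frac3{8\pi(q-2)\,n}}-\frac{3q}{4n}+o\Big(\frac1n\Big).
$$
\end{corollary}

\begin{proof}
The peak at $x=0$ is symmetric about the real axis, and its arcs have slope $O(x)$ at $\psi(x)$. So
$h=2|\im\psi(x)|(1+O(x^2))=\frac13q(q-2)|x|^3(1+O(x^2))$, while $|\psi'(x)|=2|\sin(qx/2)|$. Hence
$2h|\Phi'|=\frac23(q-2)x^2(1+O(x^2))$. Thus $m_j=2$, $\tau_j=2(q-2)/3$ and $\kappa_j=-3/4$, and
$I_n(\infty)=qC_jn^{-1/2}+O(n^{-3/2})$. Apply Theorem~\ref{thm:lambda}.
\end{proof}

\subsection{The Coulomb gas}
The partition function studied in \cite{JV} is
$$
\mathcal Z_n(G):=\frac1{n!}\int_{G^n}\prod_{k<l}|\zeta_k-\zeta_l|^2\,dA(\zeta_1)\cdots dA(\zeta_n)=\prod_{l<n}\lambda_l^{-2}.
$$
Summing the formula of Theorem~\ref{thm:lambda} extends the theorem of Johansson and Viklund to cusps.

\begin{corollary}
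If $\Gamma$ is piecewise analytic and has capacity $1$, then
$$
\log\frac{n!\,\mathcal Z_n(G)}{\pi^n}=-\sum_{l<n}I_l(\infty)-\Big(\sum_j\kappa_j+o(1)\Big)\log n .
$$
If $\Gamma$ has a peak, this is asymptotic to $-\frac m{m-1}\big(\sum_{m_j=m}C_j\big)\,n^{1-1/m}$.
\end{corollary}

\subsection{Ratio asymptotics and the computation of capacities}
Differentiating \eqref{eq:In} with respect to $n$ gives $I_{n+1}-I_n=O(n^{-1-1/m})$ on closed subsets of $\Omega$. So the slowly decaying
Szeg\H{o} factor nearly cancels in ratios, and Theorems~\ref{thm:lambda} and \ref{thm:pn} give the following.

\begin{corollary}
Let $\Gamma$ be piecewise analytic, and let $E\subset\Omega$ be closed. For large $n$, $p_n$ has no zeros on $E$, and uniformly on $E$
$$
\sqrt{\frac{n+1}{n+2}}\,\frac{p_{n+1}(z)}{p_n(z)}=\Phi(z)\Big\{1+o\Big(\frac1n\Big)\Big\},\qquad
\sqrt{\frac{n+1}{n+2}}\,\frac{\lambda_{n+1}}{\lambda_n}=\gamma+o\Big(\frac1n\Big).
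$$
\end{corollary}

In particular, the algorithm of \cite[\S7.5]{St} for the capacity and the exterior map has error $o(1/n)$ for curves with cusps,
on which it was tested numerically there.

\begin{thebibliography}{99}
\bibitem{BS} B. Beckermann and N. Stylianopoulos, \emph{Bergman orthogonal polynomials and the Grunsky matrix},
Constr. Approx. \textbf{47} (2018), 211--235.
\bibitem{Ca} T. Carleman, \emph{\"Uber die Approximation analytischer Funktionen durch lineare Aggregate von
vorgegebenen Potenzen}, Ark. Mat. Astr. Fys. \textbf{17} (1923), no.~9.
\bibitem{DS} V. K. Dzyadyk and I. A. Shevchuk, \emph{Theory of Uniform Approximation of Functions by Polynomials},
de Gruyter, 2008.
\bibitem{Ga} D. Gaier, \emph{Lectures on Complex Approximation}, Birkh\"auser, 1987.
\bibitem{HW} H. Hedenmalm and A. Wennman, \emph{Riemann--Hilbert hierarchies for hard edge planar orthogonal
polynomials}, Amer. J. Math. \textbf{146} (2024).
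\bibitem{Hu} L. A. H\"ubner, \emph{Asymptotics of weighted Bergman polynomials under finite regularity},
arXiv:2610.24693.
\bibitem{IT} A. R. Its and L. A. Takhtajan, \emph{Normal matrix models, $\db$-problem, and orthogonal polynomials on
the complex plane}, arXiv:0708.3867.
\bibitem{JV} K. Johansson and F. Viklund, \emph{Coulomb gas and the Grunsky operator on a Jordan domain with corners},
Invent. Math. \textbf{245} (2026); arXiv:2309.00308.
\bibitem{KMVV} A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, \emph{The Riemann--Hilbert
approach to strong asymptotics for orthogonal polynomials on $[-1,1]$}, Adv. Math. \textbf{188} (2004), 337--398.
\bibitem{Lu} D. S. Lubinsky, \emph{Universality limits at the hard edge of the spectrum for measures with compact
support}, Int. Math. Res. Not. (2008).
\bibitem{MD} E. Mi\~na-D\'iaz, \emph{On the leading coefficient of polynomials orthogonal over domains with corners},
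arXiv:1407.5061.
\bibitem{MRW} E. Mi\~na-D\'iaz, O. Rubin and A. Wennman, \emph{Norms of Chebyshev and Faber polynomials on curves with
corners and cusps}, arXiv:2509.22588.
\bibitem{MW} E. Mi\~na-D\'iaz and A. Wennman, \emph{Asymptotics of Bergman polynomials for domains with
reflection-invariant corners}, arXiv:2404.09335.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{St} N. Stylianopoulos, \emph{Strong asymptotics for Bergman polynomials over domains with corners and
applications}, Constr. Approx. \textbf{38} (2013), 59--100; arXiv:1202.0994.
\bibitem{Su} P. K. Suetin, \emph{Polynomials Orthogonal over a Region and Bieberbach Polynomials},
Amer. Math. Soc., 1974.
\bibitem{Wi} H. Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane},
Adv. Math. \textbf{3} (1969), 127--232.
\end{thebibliography}
\end{document}
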